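\documentclass[reqno,10pt]{amsart}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{parskip}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HQ}{\mathring{H}^{1,p}_Q}
\newcommand{\Lipc}{C^{0,1}_c(\Omega)}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Degenerate parabolic $p$-Laplacians: short proofs]{Degenerate parabolic
$p$-Laplacian equations: \\ ultracontractivity as finite time extinction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give short proofs of the main results of Cruz-Uribe, Moen and Shao on the equation
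$\partial_t u-v^{-1}\Div(|\sqrt Q\nabla u|^{p-2}Q\nabla u)=0$. To pass from a weighted
Sobolev inequality to ultracontractive bounds, we show that $(u-\lambda t)^+$ vanishes in
finite time. This takes one test function, one use of H\"older's inequality and one
ordinary differential inequality. It covers the full range of exponents and gives an
explicit constant, with no iteration and no logarithmic Sobolev inequality. We also give
self-contained proofs of existence, uniqueness, extinction and the converse implication.
An example shows that one clause of their existence theorem needs a correction when $p>2$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the initial value problem
\begin{equation}\label{eq:main}
\begin{cases}
\partial_t u-v^{-1}\Div(|\sqrt Q\nabla u|^{p-2}Q\nabla u)=0, & \text{in }\Omega\times[0,T],\\
u(0)=u_0, & \text{in }\Omega.
\end{cases}
\end{equation}
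Here $1<p<\infty$, $\Omega\subset\R^N$ is a bounded domain, $v$ is a weight, and $Q$ is a
measurable field of symmetric, positive definite matrices whose eigenvalues may approach
$0$ or $\infty$. Cruz-Uribe, Moen and Shao~\cite{CMS} studied the solvability
of~\eqref{eq:main} under weak integrability conditions on $Q$ and $v$. They proved that a
weighted Sobolev inequality with gain implies the ultracontractive bound
\[
\|u(t)\|_{L^\infty_v}\le C\,t^{-\beta}\|u_0\|_{L^q_v}^\gamma ,
\]
that it implies finite time extinction when $p<2$, and that it is equivalent to the bound
when $p\ge2$.

There are several established routes to bounds of this kind. V\'eron~\cite{Veron} iterates
over a sequence of exponents, and Porzio~\cite{Porzio} over a sequence of truncation
levels. Coulhon and Hauer~\cite{CH} prove an $L^q$--$L^r$ estimate and then extrapolate it
toward $L^\infty$ and toward $L^1$. Cipriani and Grillo~\cite{CG} and Bonforte and
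Grillo~\cite{BG} differentiate a norm whose exponent varies with time and control the
result by a family of logarithmic Sobolev inequalities. This last method is the one used
in~\cite{CMS}, and in the recent work of S\"urig~\cite{Surig} on manifolds. The work
closest to ours is that of Perthame and Vasseur~\cite{PV}, who truncate at time-dependent
levels and replace De Giorgi's iteration by a differential inequality in an additional
continuous parameter.

We use a single exponent and a single level, which rises at constant speed. Formally,
$u-\lambda t$ solves the same equation with a constant absorption term $\lambda$, and
absorption should extinguish its positive part. We prove that this is so by differentiating
\[
\int_\Omega\big((u-\lambda t)^+\big)^{q+1}\,v\,dx .
\]
When this quantity is large, diffusion makes it decrease at a superlinear rate, as in
Nash's argument~\cite{Nash}. When it is small, diffusion and absorption together make it
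decrease at a sublinear rate, as in the energy method for extinction~\cite{ADS}. It
therefore reaches zero by a time that does not depend on its initial value, and at that
time $u\le\lambda t$. Since the exponent $q+1$ is at least $2$, no singular test function
appears, and the case $q=1$ needs no separate treatment. With $\lambda=0$ the same
computation gives finite time extinction. We have not found this argument in the literature.

We use no result from~\cite{CMS} and no nonlinear semigroup theory. The other parts of the
paper adapt classical ideas. Existence is proved by the Galerkin and monotonicity method
of Lions~\cite{Lions}, together with the time-weighted estimate of Brezis~\cite{Brezis}.
Contraction is stated in terms of convex functions, following B\'enilan and
Crandall~\cite{BC}. For the converse implication we compare a function with its evolution,
as in Ledoux~\cite{Ledoux}, and then use Maz'ya's dyadic truncation in the form developed
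in~\cite{BCLS}.

The paper has the following plan. Section~\ref{sec:results} contains the definitions and
the statements, and Section~\ref{sec:sobolev} the few facts about degenerate Sobolev spaces
that we need. Solutions are constructed in Section~\ref{sec:existence}. The
ultracontractive bound and extinction are proved in Section~\ref{sec:asymptotic}, and the
converse in Section~\ref{sec:converse}.

\section{Statement of main results}\label{sec:results}

We write $dv=v\,dx$, $v(E)=\int_E dv$ and $L^r_v=L^r(\Omega,dv)$. The inner product of
$L^2_v$ is $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_p$ is the norm of the unweighted
space $L^p(\Omega;\R^N)$. We abbreviate
\[
Df=\sqrt Q\,\nabla f,\qquad A(\xi)=|\xi|^{p-2}\xi ,
\]
so that $|\sqrt Q\nabla u|^{p-2}Q\nabla u\cdot\nabla\phi=A(Du)\cdot D\phi$. The following
assumption, taken from~\cite{CMS}, is in force everywhere.

\begin{hypothesis}\label{hyp:weights}
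We have $v\in L^1(\Omega)$, $|\sqrt Q|_{\rm op}^p\le v$ a.e., and
$|(\sqrt Q)^{-1}|_{\rm op}\in L^{p'}_{loc}(\Omega)$.
\end{hypothesis}

In particular, $dv$ is a finite measure with the same null sets as $dx$.

Let $\Lipc$ denote the Lipschitz functions with compact support in $\Omega$. For
$1<r<\infty$, let $X_r$ be its completion in the norm $\|f\|_{L^r_v}+\|Df\|_p$. By
Proposition~\ref{prop:space}, this is a space of weakly differentiable functions. We need
two cases:
\[
\HQ=X_p,\qquad V=X_2 .
\]

\begin{definition}\label{def:solution}
A function $u\in C([0,T];L^2_v)\cap W^{1,2}_{loc}((0,T);L^2_v)$ with $u(0)=u_0$ is a
\emph{weak solution} of~\eqref{eq:main} if $u(t)\in\HQ$ for a.e.\ $t$,
$Du\in L^p(\Omega\times(0,T))$, and
\begin{equation}\label{eq:weak}
\int_0^T\!\!\int_\Omega A(Du)\cdot D\phi\,dx\,dt
=\int_0^T\langle u,\partial_t\phi\rangle\,dt+\langle u_0,\phi(0)\rangle-\langle u(T),\phi(T)\rangle
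\end{equation}
for all $\phi\in C^\infty([0,T];\Lipc)$. It is an \emph{energy solution} if the same
conditions hold with $V$ in place of $\HQ$.

A weak solution is \emph{strong} if $u\in W^{1,2}((0,T);L^2_v)$,
$Du\in L^\infty((0,T);L^p)$, and
\begin{equation}\label{eq:strong}
\int_0^T\langle\partial_tu,\phi\rangle\,dt+\int_0^T\!\!\int_\Omega A(Du)\cdot D\phi\,dx\,dt=0
\end{equation}
for all $\phi\in L^2((0,T);L^2_v)$ with values in $\HQ$ and
$D\phi\in L^p(\Omega\times(0,T))$.
\end{definition}

Weak and strong solutions are those of~\cite{CMS}, where the requirement that $\phi$
in~\eqref{eq:strong} take values in $\HQ$ is implicit.

\begin{theorem}\label{thm:existence}
For each $u_0\in L^2_v$ and $T>0$, problem~\eqref{eq:main} has exactly one energy solution
$u$. Moreover:
\begin{itemize}
\item[(a)] Every weak solution is an energy solution, and $u$ is a weak solution if and
only if $u(t)\in L^p_v$ for a.e.\ $t$. This is the case if $p\le2$, or if $u_0\in L^p_v$,
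or if Hypothesis~\ref{hyp:sobolev} below holds.
\item[(b)] If $u_0\in\HQ\cap L^2_v$, then $u$ is a strong solution.
\item[(c)] If $1\le q\le\infty$ and $\tilde u$ is the energy solution with datum
$\tilde u_0\in L^2_v$, then for all $t$,
\[
\|u(t)\|_{L^q_v}\le\|u_0\|_{L^q_v},\qquad
\int_\Omega(u(t)-\tilde u(t))^+\,dv\le\int_\Omega(u_0-\tilde u_0)^+\,dv .
\]
\end{itemize}
\end{theorem}

By uniqueness, we may regard $u$ as defined for all $t\ge0$.

\begin{remark}
Theorem~\ref{thm:existence} contains all of~\cite[Theorem~2.8]{CMS} except the claim that
$u(t)\in\HQ$ when $p>2$, $u_0\notin L^p_v$ and no Sobolev inequality is assumed. That claim
is false in general: see Section~\ref{sec:example}. By part~(a), the other theorems
of~\cite{CMS} are not affected.
\end{remark}

The asymptotic results rest on a Sobolev inequality with gain.

\begin{hypothesis}\label{hyp:sobolev}
There are $\sigma>1$ and $M_p>0$ such that
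\begin{equation}\label{eq:sobolev}
\|f\|_{L^{\sigma p}_v}\le M_p\|Df\|_p,\qquad f\in\HQ .
\end{equation}
\end{hypothesis}

Put $\sigma'=\sigma/(\sigma-1)$ and $q_c=\sigma'(2-p)$. For $q>q_c$, put
\begin{equation}\label{eq:exponents}
\beta=\frac{\sigma'}{\sigma'(p-2)+q},\qquad \gamma=\frac{q}{\sigma'(p-2)+q}.
\end{equation}
The next three results are Theorems~2.14, 2.16 and~2.17 of~\cite{CMS}.

\begin{theorem}\label{thm:ultra}
Assume Hypothesis~\ref{hyp:sobolev}. Let $q\ge1$ and $q>q_c$, and let $u$ be the weak
solution with datum $u_0\in L^q_v\cap L^2_v$. Then
\begin{equation}\label{eq:ultra}
\|u(t)\|_{L^\infty_v}\le C\,t^{-\beta}\|u_0\|_{L^q_v}^\gamma,\qquad t>0,
\end{equation}
where $C$ depends only on $p$, $q$, $\sigma$ and $M_p$. One may take
$C=L^{1+\beta}c_q^{-\beta}$, with
\begin{equation}\label{eq:constants}
c_q=q\Big(\frac{p}{(q+p-1)M_p}\Big)^p,\qquad L=1+\frac{\sigma'(p-1)+\beta}{q+1}.
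\end{equation}
\end{theorem}

\begin{theorem}\label{thm:extinction}
Assume Hypothesis~\ref{hyp:sobolev}, and let $1<p<2$ and $m=\max\{2,q_c\}$. If
$u_0\in L^m_v$, then there is $T_0<\infty$ such that the weak solution satisfies $u(t)=0$
for all $t\ge T_0$.
\end{theorem}

\begin{theorem}\label{thm:equivalence}
Let $p\ge2$ and $\sigma>1$. The following statements are equivalent.
\begin{itemize}
\item[(i)] For every $q\ge1$ there is $C$ such that~\eqref{eq:ultra} holds for all
$u_0\in\HQ$, with the exponents~\eqref{eq:exponents}.
\item[(ii)] Inequality~\eqref{eq:sobolev} holds for some $M_p$.
\item[(iii)] For every $q\in[1,2)$ there is $C$ such that
\[
\|f\|_{L^2_v}\le C\|Df\|_p^{\theta}\,\|f\|_{L^q_v}^{1-\theta},\qquad f\in\HQ,
\qquad\text{where }\theta=\frac{\sigma p(2-q)}{2(\sigma p-q)}.
\]
\end{itemize}
In {\rm(i)} and {\rm(iii)}, ``every $q$'' may be replaced by ``some $q$''.
\end{theorem}

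\section{Degenerate Sobolev spaces}\label{sec:sobolev}

We recall the classical chain rule~\cite[Theorem~2.1.11]{Ziemer}. If $F:\R\to\R$ is
Lipschitz and $f\in W^{1,1}_{loc}(\Omega)$, then $F(f)\in W^{1,1}_{loc}(\Omega)$ and
$\nabla F(f)=F'(f)\nabla f$ a.e., the product being read as $0$ where $\nabla f=0$.

The space $X_r$ is the closure of $\{(f,Df):f\in\Lipc\}$ in
$L^r_v\times L^p(\Omega;\R^N)$, so it is separable and reflexive. Part~(a) below lets us
identify each of its elements with its first component.

\begin{prop}\label{prop:space}
Let $1<r,s<\infty$.
\begin{itemize}
\item[(a)] If $(f,g)\in X_r$, then $f\in W^{1,1}_{loc}(\Omega)$ and $g=Df$.
\item[(b)] If $f\in X_r$ and $F$ is Lipschitz with $F(0)=0$, then $F(f)\in X_r$ and
$DF(f)=F'(f)Df$.
\item[(c)] $X_r\cap L^s_v\subset X_s$. In particular, $\HQ\cap L^2_v=V\cap L^p_v$.
\end{itemize}
\end{prop}

\begin{proof}
Given $(f,g)\in X_r$, take $f_n\in\Lipc$ with $f_n\to f$ in $L^r_v$ and a.e., and
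$Df_n\to g$ in $L^p$.

(a) Let $B\Subset\Omega$ be a ball. By Hypothesis~\ref{hyp:weights} and H\"older's
inequality, $\nabla f_n\to(\sqrt Q)^{-1}g$ in $L^1(B)$. By the classical Poincar\'e
inequality, $f_n$ minus its mean over $B$ converges in $W^{1,1}(B)$. Since $f_n\to f$ a.e.,
the means converge too. Hence $f_n\to f$ in $W^{1,1}(B)$.

(b) By reflexivity, an $L^1_v$ limit of a bounded sequence in $X_r$ belongs to $X_r$. Apply
this to $F(f_n)\in\Lipc$. The formula is the chain rule.

(c) Let $f\in X_r\cap L^s_v$ and $T_k(y)=\max\{-k,\min\{y,k\}\}$. For fixed $k$, the
sequence $T_k(f_n)$ is bounded in $X_s$, so $T_k(f)\in X_s$ as in~(b). Its norm is at most
$\|f\|_{L^s_v}+\|Df\|_p$. Letting $k\to\infty$ gives $f\in X_s$ in the same way.
\end{proof}

\section{Existence and uniqueness of solutions}\label{sec:existence}

Here we prove Theorem~\ref{thm:existence}. We begin with two observations.

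First, given the other conditions on an energy solution, \eqref{eq:weak} is equivalent to
the statement that for a.e.\ $t$,
\begin{equation}\label{eq:pointwise}
\langle\partial_tu(t),\psi\rangle+\int_\Omega A(Du(t))\cdot D\psi\,dx=0
\qquad\text{for all }\psi\in V .
\end{equation}
To get~\eqref{eq:pointwise}, take $\phi=\eta(t)\psi$ with $\eta\in C_c^\infty(0,T)$ and
$\psi$ in a countable subset of $\Lipc$ that is dense in $V$. For the converse, take
$\psi=\phi(t)$, integrate by parts on $(\varepsilon,T-\varepsilon)$, and let
$\varepsilon\to0$.

Second, let $j\in C^1(\R)$ have a Lipschitz derivative, and put $J(f)=\int_\Omega j(f)\,dv$.
Then $|J(f+g)-J(f)-\langle j'(f),g\rangle|\le C\|g\|_{L^2_v}^2$. So if
$f\in C([0,T];L^2_v)\cap W^{1,2}_{loc}((0,T);L^2_v)$, then $J(f(t))$ is continuous on
$[0,T]$ and locally absolutely continuous on $(0,T)$, and
\begin{equation}\label{eq:timechain}
\frac{d}{dt}\int_\Omega j(f)\,dv=\langle\partial_tf,j'(f)\rangle\quad\text{for a.e. }t .
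\end{equation}

\subsection{Existence of energy solutions}

Choose finite-dimensional subspaces $V_1\subset V_2\subset\cdots$ with dense union in $V$.
If $u_0\in V$, choose them so that $u_0\in V_1$. Let $u_n(0)$ be the $L^2_v$-orthogonal
projection of $u_0$ onto $V_n$. By Peano's theorem, the system
\begin{equation}\label{eq:galerkin}
\langle u_n',\psi\rangle+\int_\Omega A(Du_n)\cdot D\psi\,dx=0,\qquad\psi\in V_n,
\end{equation}
has a local $C^1$ solution with values in $V_n$. Taking $\psi=u_n$ and $\psi=u_n'$ gives
\begin{equation}\label{eq:identities}
\frac12\|u_n(t)\|_{L^2_v}^2+\int_0^t\|Du_n\|_p^p\,ds=\frac12\|u_n(0)\|_{L^2_v}^2,
\qquad
\|u_n'\|_{L^2_v}^2=-\frac1p\frac{d}{dt}\|Du_n\|_p^p .
\end{equation}
By the first identity, $u_n$ extends to $[0,T]$. Multiplying the second by $t$ and
integrating by parts, we get
\[
\int_0^Tt\,\|u_n'\|_{L^2_v}^2\,dt\le\frac1p\int_0^T\|Du_n\|_p^p\,dt\le\frac1{2p}\|u_0\|_{L^2_v}^2 .
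\]
Hence a subsequence converges weakly to some $u$ in $L^p((0,T);V)$ and in
$W^{1,2}((\varepsilon,T);L^2_v)$ for every $\varepsilon>0$, while
$A(Du_n)\rightharpoonup\xi$ in $L^{p'}(\Omega\times(0,T))$. For each $t\in(0,T]$ we then
have $u_n(t)\rightharpoonup u(t)$ in $L^2_v$, and so
$\|u(t)\|_{L^2_v}\le\|u_0\|_{L^2_v}$.

Integrate~\eqref{eq:galerkin} and pass to the limit. By density,
\[
\langle u(t)-u_0,\psi\rangle+\int_0^t\!\!\int_\Omega\xi\cdot D\psi\,dx\,ds=0,\qquad\psi\in V .
\]
Since $V$ is dense in $L^2_v$, this shows that $u(t)\rightharpoonup u_0$ as $t\to0$. The
norm bound makes the convergence strong, so $u\in C([0,T];L^2_v)$ with $u(0)=u_0$.
Differentiating in $t$, for a countable dense set of $\psi$, gives~\eqref{eq:pointwise}
with $\xi$ in place of $A(Du)$. Take $\psi=u(t)$ there and integrate.
By~\eqref{eq:identities} and the weak lower semicontinuity of norms,
\begin{align*}
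\int_0^T\!\!\int_\Omega\xi\cdot Du\,dx\,dt
&=\frac12\|u_0\|_{L^2_v}^2-\frac12\|u(T)\|_{L^2_v}^2\\
&\ge\limsup_{n\to\infty}\int_0^T\|Du_n\|_p^p\,dt
\ge\int_0^T\!\!\int_\Omega\Big(\frac{|\xi|^{p'}}{p'}+\frac{|Du|^p}{p}\Big)\,dx\,dt .
\end{align*}
The last step uses $|Du_n|^p=\frac1{p'}|A(Du_n)|^{p'}+\frac1p|Du_n|^p$. Thus equality holds
a.e.\ in Young's inequality, which means that $\xi=A(Du)$. So $u$ is an energy solution.

\subsection{Contractivity, comparison and uniqueness}

Let $u$ and $\tilde u$ be energy solutions, and let $j:\R\to[0,\infty)$ be convex with
$j(0)=0$. We claim that
\begin{equation}\label{eq:contraction}
\int_\Omega j(u(t)-\tilde u(t))\,dv\le\int_\Omega j(u_0-\tilde u_0)\,dv .
\end{equation}
Suppose first that $j$ has a Lipschitz derivative. Then $j'(0)=0$, so
$j'(u-\tilde u)\in V$ for a.e.\ $t$. By~\eqref{eq:pointwise}, \eqref{eq:timechain} and the
monotonicity of $A$,
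\[
\frac{d}{dt}\int_\Omega j(u-\tilde u)\,dv
=-\int_\Omega j''(u-\tilde u)\,\big(A(Du)-A(D\tilde u)\big)\cdot(Du-D\tilde u)\,dx\le0 .
\]
A general $j$ is the increasing limit of its Moreau envelopes
$j_n(y)=\inf_{r}\{j(r)+n(y-r)^2\}$, which are of the type just treated. Monotone
convergence gives~\eqref{eq:contraction}.

The choice $j(y)=y^2$ yields uniqueness and continuous dependence in $L^2_v$. The choice
$j(y)=y^+$ yields the second inequality in~(c). For the first, take $\tilde u=0$ and
$j(y)=|y|^q$, or $j(y)=(|y|-\|u_0\|_{L^\infty_v})^+$ when $q=\infty$ and $u_0$ is bounded.

\subsection{Weak and strong solutions}

The first sentence of~(a) follows from Proposition~\ref{prop:space}(c). We have
$u(t)\in L^p_v$ when $p\le2$ because $v(\Omega)<\infty$, and when $u_0\in L^p_v$ because
of Theorem~\ref{thm:existence}(c). Under Hypothesis~\ref{hyp:sobolev}, a sequence in
$\Lipc$ that is Cauchy in $V$ is Cauchy in $L^p_v$, so $V\subset L^p_v$. This proves~(a).

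If $u_0\in\HQ\cap L^2_v$, then $u$ is a weak solution by~(a), and $u_n(0)=u_0$. The second
identity in~\eqref{eq:identities} now bounds $u_n'$ in $L^2((0,T);L^2_v)$ and $Du_n$ in
$L^\infty((0,T);L^p)$. These bounds pass to the weak limit. Integrating~\eqref{eq:pointwise}
with $\psi=\phi(t)$ gives~\eqref{eq:strong}. This proves~(b) and completes the proof of
Theorem~\ref{thm:existence}. \qed

\subsection{An energy solution that is not a weak solution}\label{sec:example}

Let $p>2$ and $v=1$. Choose disjoint balls $B_k\subset\Omega$, $k\ge1$, such that each
compact subset of $\Omega$ meets only finitely many of them. Choose $u_0\in L^2(\Omega)$
with $u_0\notin L^p(B_k)$ for every $k$. By duality there are $\psi_k\in C_c^\infty(B_k)$
with $\|\psi_k\|_{L^{p'}}\le1$ and $\langle u_0,\psi_k\rangle\ge k$. Let
$\sqrt Q=(1+\|\nabla\psi_k\|_p)^{-1}I$ on $B_k$, and $Q=I$ elsewhere. Then
Hypothesis~\ref{hyp:weights} holds and $\|D\psi_k\|_p\le1$. By~\eqref{eq:pointwise}, the
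energy solution satisfies
\[
\|u(t)\|_{L^p}\ge\langle u(t),\psi_k\rangle\ge k-\int_0^T\|Du\|_p^{p-1}\,ds
\]
for all $k$ and all $t\in[0,T]$. The integral is finite, so $u(t)\notin\HQ$ for every $t$.
Hence this problem has no weak solution.

\section{Asymptotic behavior of weak solutions}\label{sec:asymptotic}

We now assume Hypothesis~\ref{hyp:sobolev} and prove Theorems~\ref{thm:ultra}
and~\ref{thm:extinction}.

We may suppose that $u_0$ is bounded and nonzero. Indeed, the bounds we obtain for
$\|u(t)\|_{L^\infty_v}$ and for $T_0$ are increasing functions of one norm of $u_0$.
Truncating $u_0$ does not increase that norm, and by~\eqref{eq:contraction} the solutions
with data $T_k(u_0)$ converge to $u$ in $L^2_v$ at each time. By
Theorem~\ref{thm:existence}(c), $u$ is then bounded. Since $-u$ is also a solution, it is
enough to estimate $u$ from above.

\begin{lem}\label{lem:energy}
Let $q\ge1$, $h=q+p-1$ and $\lambda\ge0$. Put $z=(u-\lambda t)^+$ and
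$Z_r(t)=\int_\Omega z(t)^r\,dv$. Then $Z_{q+1}$ is continuous on $[0,\infty)$ and locally
absolutely continuous on $(0,\infty)$, and for a.e.\ $t$,
\begin{equation}\label{eq:energy}
-\frac{Z_{q+1}'}{q+1}\ge\lambda Z_q+c_q\,Z_{\sigma h}^{1/\sigma},
\end{equation}
where $c_q$ is given by~\eqref{eq:constants}.
\end{lem}

\begin{proof}
Since $q\ge1$, $h/p\ge1$ and $\lambda t\ge0$, both $z^q$ and $z^{h/p}$ have the form
$F(u(t))$, where $F(0)=0$ and $F$ is Lipschitz on the bounded range of $u$. By
Proposition~\ref{prop:space}, they belong to $V\cap\HQ$ for a.e.\ $t$.
Apply~\eqref{eq:timechain} to $u-\lambda t$, with $j(y)=(y^+)^{q+1}$ modified for
$y>\|u_0\|_{L^\infty_v}$ so that $j'$ is Lipschitz. Then use~\eqref{eq:pointwise} with
$\psi=z^q$. We get
\[
-\frac{Z_{q+1}'}{q+1}=\lambda Z_q+q\int_{\{z>0\}}z^{q-1}|Du|^p\,dx
=\lambda Z_q+q\Big(\frac ph\Big)^p\|D(z^{h/p})\|_p^p .
\]
Now apply~\eqref{eq:sobolev} to $z^{h/p}$.
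\end{proof}

\subsection{Ultracontractive bounds}

\begin{proof}[Proof of Theorem~\ref{thm:ultra}]
Put $a=1+1/\beta$ and $b=a-1/\sigma$. The assumptions $q>q_c$ and $\sigma>1$ give
\begin{equation}\label{eq:ab}
1<a<1+b .
\end{equation}
By~\eqref{eq:exponents} we have $\sigma h=q+\sigma a$. H\"older's inequality for the measure
$z^q\,dv$, with exponent $\sigma a$, therefore gives
\begin{equation}\label{eq:holder}
Z_{q+1}^{\,a}\le Z_{\sigma h}^{1/\sigma}\,Z_q^{\,b}.
\end{equation}

Fix $\tau>0$, and set
\[
M=\|u_0\|_{L^q_v}^q,\qquad K=(c_q\tau)^{-\beta}\|u_0\|_{L^q_v}^\gamma,\qquad\lambda=K/\tau .
\]
Since $\gamma/\beta=q/\sigma'$, this choice of $K$ makes
$c_q\tau K^{a-1}M^{a-1-b}=c_q\tau K^{1/\beta}M^{-1/\sigma'}=1$. Normalize by putting
\[
y=\frac{Z_{q+1}}{KM},\qquad\mu=\frac{Z_q}{M}.
\]
Then $\mu\le1$ by Theorem~\ref{thm:existence}(c), and $\mu>0$ whenever $y>0$.
By~\eqref{eq:energy} and~\eqref{eq:holder}, at almost every time at which $y>0$,
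\begin{equation}\label{eq:ode}
-\frac{\tau y'}{q+1}\ \ge\ \mu+\frac{y^a}{\mu^b}\ \ge\ \max\big\{y^a,\ y^{a/(1+b)}\big\}.
\end{equation}
Indeed, the second summand is at least $y^a$ because $\mu\le1$, and it exceeds
$y^{a/(1+b)}$ if $\mu<y^{a/(1+b)}$.

The function $y$ is nonincreasing. If $y(t)>0$, we may therefore integrate~\eqref{eq:ode}
over $(0,t)$ to get
\[
\frac{(q+1)\,t}{\tau}<\int_0^1\frac{dr}{r^{a/(1+b)}}+\int_1^\infty\frac{dr}{r^a}
=\sigma'(1+b)+\beta=(q+1)L .
\]
Both integrals converge by~\eqref{eq:ab}. Hence $y(L\tau)=0$, that is,
$u(L\tau)\le\lambda L\tau=LK$ a.e. Given $t>0$, take $\tau=t/L$ to conclude that
\[
u(t)\le L^{1+\beta}c_q^{-\beta}\,t^{-\beta}\|u_0\|_{L^q_v}^\gamma\quad\text{a.e.}\qedhere
\]
\end{proof}

\subsection{Finite time extinction for $1<p<2$}

When $\lambda=0$, Lemma~\ref{lem:energy} leads to the classical extinction argument;
compare~\cite{HV,CMS}.

\begin{proof}[Proof of Theorem~\ref{thm:extinction}]
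Take $\lambda=0$ and $q=m-1\ge1$, so that $h=m+p-2$. The condition $m\ge q_c$ says that
$\sigma h\ge m$. By H\"older's inequality, $Z_{\sigma h}^{1/\sigma}\ge\kappa Z_m^{h/m}$
with $\kappa=v(\Omega)^{1/\sigma-h/m}$. As long as $Z_m>0$, inequality~\eqref{eq:energy}
gives
\[
\frac{d}{dt}Z_m^{(2-p)/m}\le-(2-p)\,c_{m-1}\,\kappa .
\]
Hence $u(t)\le0$ for all $t\ge T_0:=\|u_0\|_{L^m_v}^{2-p}/\big((2-p)c_{m-1}\kappa\big)$.
\end{proof}

\section{Ultracontractive bounds and the Sobolev inequality}\label{sec:converse}

It remains to prove Theorem~\ref{thm:equivalence}. We deduce~(ii) from each of~(i)
and~(iii) through the same inequality for level sets. The next lemma is the truncation
argument of~\cite{BCLS}.

\begin{lem}\label{lem:truncation}
Let $\sigma>1$ and $\delta>0$. Suppose that
\begin{equation}\label{eq:levels}
v(\{f=1\})^{1/\sigma+\delta}\le C\,v(\{f>0\})^{\delta}\,\|Df\|_p^p
\end{equation}
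for all $f\in\Lipc$ with $0\le f\le1$. Then~\eqref{eq:sobolev} holds for some $M_p$.
\end{lem}

\begin{proof}
Given $g\in\Lipc$ and $k\in\mathbb Z$, put
\[
a_k=2^{k\sigma p}\,v(\{|g|>2^k\}),\qquad d_k=\int_{\{2^k<|g|<2^{k+1}\}}|Dg|^p\,dx .
\]
Applying~\eqref{eq:levels} to $f=\min\{(2^{-k}|g|-1)^+,1\}$ gives
$a_{k+1}^{1+\sigma\delta}\le C_1a_k^{\sigma\delta}d_k^\sigma$. By Young's inequality,
$a_{k+1}\le\frac12a_k+C_2d_k^\sigma$. The sum $\sum_ka_k$ is finite because $g$ is bounded
and $v(\Omega)<\infty$. Summing over $k$, we obtain
\[
2^{-\sigma p}\int_\Omega|g|^{\sigma p}\,dv\le\sum_ka_k\le2C_2\sum_kd_k^\sigma
\le2C_2\|Dg\|_p^{\sigma p}.
\]
This extends to $\HQ$ by density and Fatou's lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equivalence}]
Theorem~\ref{thm:ultra} shows that (ii) implies~(i). H\"older's inequality shows that (ii)
implies~(iii), because $0<\theta<1$ and
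\begin{equation}\label{eq:theta}
\frac12=\frac{\theta}{\sigma p}+\frac{1-\theta}{q}.
\end{equation}
For the converses it suffices to verify~\eqref{eq:levels}. Let $f\in\Lipc$ be nonzero with
$0\le f\le1$, and put $S=v(\{f>0\})$. Note that $\|f\|_{L^q_v}\le S^{1/q}$.

Suppose (iii) holds for one $q$. Then
$v(\{f=1\})^{1/2}\le C\|Df\|_p^\theta S^{(1-\theta)/q}$. Raising this to the power
$p/\theta$ and using~\eqref{eq:theta} gives~\eqref{eq:levels} with
$\delta=p(1-\theta)/(q\theta)$.

Suppose (i) holds for one $q$, and let $u$ be the solution with datum $f$. Taking
$\psi=u-f$ in~\eqref{eq:pointwise} and using Young's inequality, we get
\[
\frac12\frac{d}{dt}\|u-f\|_{L^2_v}^2=\int_\Omega A(Du)\cdot Df\,dx-\|Du\|_p^p
\le\frac1p\|Df\|_p^p .
\]
At the time $t=(2C)^{1/\beta}S^{1/\sigma'}$, inequality~\eqref{eq:ultra} gives
$|u(t)|\le\frac12$. Hence
\[
\frac14\,v(\{f=1\})\le\|u(t)-f\|_{L^2_v}^2\le\frac2p\,(2C)^{1/\beta}S^{1/\sigma'}\|Df\|_p^p .
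\]
This is~\eqref{eq:levels} with $\delta=1/\sigma'$.
\end{proof}

\begin{remark}
The proof that (i) and (ii) are equivalent does not use $p\ge2$. It applies for
$1<p<2$ as well, with data in $\HQ\cap L^2_v$ and any $q\ge1$ such that $q>q_c$.
\end{remark}

\end{document}
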